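\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\QED}{\vrule width 6pt height 6pt depth 0pt}
\newcommand{\U}{{\cal U}}
\newcommand{\E}{{\cal E}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\PP}{{\cal P}}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\bf V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{There may be measure-linking ultrafilters\\ but no measure-centering ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a model of ZFC in which some ultrafilter is measure-$n$-linking
for every $n$ and no ultrafilter is measure-centering. So Fremlin's
measure-linking property does not imply property M, even at the level of
existence.
\end{abstract}

This paper separates two measure-theoretic properties of ultrafilters by
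a model in which only the weaker one is realized.

Ultrafilters are non-principal ultrafilters on $\omega$. An event in a
probability space is identified with its characteristic function. For events
$a_i$ and a finite $q\subseteq\omega$ we write $a_q=\prod_{i\in q}a_i$, with
$a_\emptyset=1$. The letters $g,h,w,\varphi,\psi$ denote measurable functions
with values in $[0,1]$. Stronger forcing conditions are smaller.

An ultrafilter $\U$ is {\em measure-$n$-linking} if, whenever
$\langle a_i:i\in\omega\rangle$ are events with $\inf_i\mu(a_i)>0$, there is
$A\in\U$ such that $\mu(a_q)>0$ for all $q\in[A]^{\le n}$. It is
{\em measure-linking} if this holds for $n=2$, and {\em measure-centering} if
one $A$ can always be found that works for all $n$.

\section{Introduction}

Measure-centering ultrafilters arose in the study of Loeb measure, under the
name {\em property M}. We begin with what is known about their existence.
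Theorems \ref{hw}--\ref{bs} are background and are not used in the proofs.

\begin{theorem}[Henson and Wattenberg {[HW]}, see also {[Be]}]\label{hw}
Every selective ultrafilter is measure-centering. $\QED$
\end{theorem}

\begin{theorem}[Shelah {[S]}]
Every measure-centering ultrafilter is nowhere dense, and it is consistent that
there are no nowhere dense ultrafilters. $\QED$
\end{theorem}

The measure-linking property is due to Fremlin. Recall that $\U$ is
{\em Hausdorff} if two maps $\omega\to\omega$ that send $\U$ to the same
ultrafilter agree on a member of $\U$.

\begin{theorem}[Fremlin {[F]}]
Every measure-linking ultrafilter is Hausdorff. $\QED$
\end{theorem}

\begin{theorem}[Cancino-Manr\'\i quez {[C]}]
It is consistent that there are no Hausdorff ultrafilters. $\QED$
\end{theorem}

Thus ultrafilters of both kinds exist under CH, and both kinds may be absent.
These results leave open whether linking is really weaker than centering, and
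whether the first kind can exist without the second. We know of no earlier
solution. Theorem \ref{main} answers both questions affirmatively.

The idea comes from Bartoszy\'nski and Shelah's construction of fewer than
$2^{\aleph_0}$ ultrafilters with null intersection. They force with finite
families $q$ whose intersection has density above $3^{-|q|}$, where density is
measured on finite blocks and along an ultrafilter. Compatible conditions are
supplied by the following consequence of convexity.

\begin{theorem}[Bartoszy\'nski and Shelah {[BaS]}]\label{bs}
For $0<\theta<\eta$ there is $l$ such that any $l$ events of measure at least
$\eta$ include two whose intersection has measure at least $\theta^2$. $\QED$
\end{theorem}

We follow them in replacing positivity by an exponential lower bound, which is
obtained from convexity and survives ultrafilter limits of measures. Here the
bound becomes a property of the ultrafilter itself.

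Call $\U$ {\em strongly $n$-linking} if for all events
$\langle a_i:i\in\omega\rangle$ and all $\eps>0$ there is $A\in\U$ with
$$\mu(a_q)\ \ge\ \int h^{|q|}\,d\mu-\eps\qquad\hbox{for all }q\in[A]^{\le n},$$
where $h$ is the weak limit of the $a_i$ along $\U$ in $L^2(\mu)$.
By Jensen's inequality, $\int h^{|q|}d\mu\ge(\inf_i\mu(a_i))^{|q|}$. So such an
ultrafilter is measure-$n$-linking, and for events of measure $1/2$ we recover
the bound $3^{-|q|}$.

Replacing $\mu$ by the normalization of $w\,d\mu$ does not change $h$. Hence,
given finitely many weights $w$, a strongly $n$-linking $\U$ contains a set $A$
such that for each of them
\begin{equation}\label{weighted}
\int w\,a_q\,d\mu\ \ge\ \int w\,h^{|q|}\,d\mu-\eps\qquad(q\in[A]^{\le n}).
\end{equation}

\begin{theorem}\label{sel}
A selective ultrafilter is strongly $n$-linking for every $n$.
\end{theorem}
\Proof
Fix $1\le r\le n$. Colour $q\in[\omega]^r$ according to whether the required
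inequality holds, and let $A\in\U$ be homogeneous. Choose $i_1<\dots<i_r$ in $A$
successively so that
$$\int a_{i_1}\cdots a_{i_j}h^{r-j}\ \ge\
\int a_{i_1}\cdots a_{i_{j-1}}h^{r-j+1}-\eps/r .$$
Then $\{i_1,\dots,i_r\}$ satisfies the inequality, and so does every member of
$[A]^r$. Intersect the sets obtained for $r\le n$. $\QED$

\section{Linking without centering}

We now prove the main result.

\begin{theorem}\label{main}
It is consistent with ZFC that some P-point is strongly $n$-linking for every
$n$, while no ultrafilter is measure-centering.
\end{theorem}
\Proof
We will iterate a variant of Miller's forcing [M] whose trees must split on
certain finite sets of levels. Using such a forcing to destroy a class of
ultrafilters is in the spirit of [C]. Our task is to choose the sets of levels
so that centering is destroyed and linking is kept.

Convexity will enter through the inequality
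\begin{equation}\label{tangent}
x^m\ \ge\ y^m+my^{m-1}(x-y)\qquad(x,y\in[0,1],\ m\ge1).
\end{equation}

Let $\Sigma=\{\sigma\in\omega^{<\omega}:\sigma(j)<2^{j+2}\hbox{ for }j<|\sigma|\}$.
In $\prod_j2^{j+2}$, with the product of the uniform measures, put
$$c_\sigma=\{x:x(j)\ne\sigma(j)\hbox{ for all }j<|\sigma|\}.$$
Each $c_\sigma$ has measure at least $1/2$. A set $S\subseteq\Sigma$ is
{\em dense above} $\sigma$ if every extension of $\sigma$ in $\Sigma$ has an
extension in $S$. It is {\em somewhere dense} if this holds for some $\sigma$.
The remaining subsets of $\Sigma$ form an ideal.

Let $\langle h_e:e\in S\rangle$ be functions on a probability space and let
$k\ge1$. Call $S'\subseteq S$ {\em $k$-correlated} if there is a finite convex
combination $\psi$ of the $h_e$, $e\in S$, such that
\begin{equation}\label{corr}
\int h_{e_1}\cdots h_{e_r}\ >\ \int\psi^r-\frac1k
\qquad(1\le r\le k,\ \ e_1,\dots,e_r\in S').
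\end{equation}
Repetitions among the $e_j$ are allowed. The next lemma is our form of
Theorem \ref{bs}.

\begin{lemma}\label{dense}
If $S$ is somewhere dense, then it has a somewhere dense $k$-correlated subset.
\end{lemma}
\Proof
Fix $0<\delta<1/(4k^2)$. Let $K$ consist of those $g\in L^2$ such that
$\{e\in S:h_e\in O\}$ is somewhere dense for every weak neighbourhood $O$ of
$g$. By weak compactness, $K$ meets the weak closure of $\{h_e:e\in S_1\}$
whenever $S_1\subseteq S$ is somewhere dense.

We use the usual slicing argument in Hilbert space. Choose $g\in K$ such that
$\|g'\|^2<\|g\|^2+\delta^2$ for all $g'\in K$. The set
$$S_1=\{e\in S:\langle h_e,g\rangle>\|g\|^2-\delta^2\}$$
is dense above some $\sigma$. For $\tau\supseteq\sigma$ pick $g_\tau\in K$ in
the weak closure of $\{h_e:\tau\subseteq e\in S_1\}$. Then
$$\|g_\tau-g\|^2=\|g_\tau\|^2-2\langle g_\tau,g\rangle+\|g\|^2\le3\delta^2 .$$
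So for any finitely many $w$ there is $e\in S$ extending $\tau$ with
$\int w(h_e-g)>-3\delta$ for each of them.

List the extensions of $\sigma$ as $\tau_0,\tau_1,\dots$. Choose
$\sigma_j\supseteq\tau_j$ in $S$ so that $\int w(h_{\sigma_j}-g)>-3\delta$
whenever $w$ is a product of at most $k$ factors from
$g,h_{\sigma_0},\dots,h_{\sigma_{j-1}}$. The set $S'=\{\sigma_j:j\in\omega\}$ is
dense above $\sigma$.

Consider a product of $r\le k$ of the $h_{\sigma_j}$. Replace each power
$h_{\sigma_j}^m$ by $g^m$, starting from the largest $j$. By (\ref{tangent}),
each replacement raises the integral by at most $3m\delta$. So the original
integral is at least $\int g^r-3r\delta$. By Mazur's theorem some finite convex
combination $\psi$ of the $h_e$ satisfies $\|\psi-g\|<\delta$. Then
$\int g^r\ge\int\psi^r-r\delta$, and (\ref{corr}) follows. $\QED$

\medskip
Define families $\E_0\supseteq\E_1\supseteq\cdots$ of finite subsets of
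$\Sigma$. Put $E\in\E_0$ if $\bigcap_{e\in E}c_e=\emptyset$. Put $E\in\E_{k+1}$
if $E\in\E_k$ and
\begin{enumerate}
\item[(i)] whenever $E=E_0\cup E_1$, one of $E_0,E_1$ is in $\E_k$;
\item[(ii)] for all functions $\langle h_e:e\in E\rangle$ on any probability
space, $E$ has a $(k+1)$-correlated subset in $\E_k$.
\end{enumerate}
By induction, each $\E_k$ is closed under finite supersets.

\begin{lemma}\label{large}
Every somewhere dense set $S$ contains a member of $\E_k$, for each $k$.
\end{lemma}
\Proof
Let $S$ be dense above $\sigma$. Pick in $S$ an extension of each immediate
successor of $\sigma$. These elements form a member of $\E_0$.

Assume the lemma for $k$. Every $2$-colouring of $S$ has a somewhere dense
colour class, hence a monochromatic member of $\E_k$. By compactness of $2^S$,
some finite subset of $S$ satisfies (i).

Joint laws of families $\langle h_e:e\in S\rangle$ form the weak$^*$ compact
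space of probability measures on $[0,1]^S$. For each law, Lemma \ref{dense} and
the inductive hypothesis give a $(k+1)$-correlated $E'\in\E_k$ with a witness
$\psi$. The finitely many inequalities (\ref{corr}) for $E'$ and $\psi$ hold on
a neighbourhood of that law. Take a finite subcover. The corresponding sets
$E'$, together with the indices used in their witnesses, form a finite set
satisfying (ii). The union of the two finite sets we have found is in
$\E_{k+1}$. $\QED$

\medskip
Identify $\Sigma$ with $\omega$. A {\em tree} is a nonempty set of finite
strictly increasing sequences of natural numbers, closed under initial segments.
We write $T_t$ for the set of nodes of $T$ comparable with $t$.

Let $E$ be finite and nonempty. A {\em creature with levels $E$} is a tree in
which nodes whose length is in $E$ have infinitely many immediate successors,
the other nodes of length at most $\max E$ have exactly one, and the nodes of
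length $\max E+1$, called {\em leaves}, have none.

Let $\Q$ be the set of trees $T$ such that for all $t\in T$ and $k\in\omega$,
the tree $T_t$ contains a creature with levels in $\E_k$. It is ordered by
inclusion. By Lemma \ref{large}, applied to cofinite sets, the full tree is a
condition. A generic filter determines an increasing $x\in\omega^\omega$. Put
$$f(i)=\min\{e:i<x(e)\}.$$

Suppose that $L_0=\{\emptyset\}$, that each $u\in L_k$ is given a creature $C_u$
with levels in $\E_k$ whose nodes are all comparable with $u$, and that
$L_{k+1}$ is the set of leaves of these creatures. The union $T$ of all the
$C_u$ is a condition, which we call {\em layered}. Each set
$\{T_u:u\in L_k\}$ is predense below $T$. Layered conditions are dense.
Shrinking each infinite set of immediate successors to an infinite subset leaves
a layered condition.

\begin{lemma}\label{kill}
$\Q$ is proper. Moreover, if $A\subseteq\omega$ is infinite and ${\cal W}$ is an
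ultrafilter, both in the ground model, then $\Q$ forces that
\begin{enumerate}
\item $f[A]$ contains a member of $\E_0$;
\item $f[B]\subseteq f[A]$ for some $B\in{\cal W}$.
\end{enumerate}
\end{lemma}
\Proof
Let $N$ be a countable elementary submodel, let $T\in N\cap\Q$, and list the
dense sets in $N$ as $D_0,D_1,\dots$. Build a layered $T^*$ together with
conditions $T^u\in D_k\cap N$ for $u\in L_k$. Take $T^\emptyset\le T$, choose
$C_u\subseteq T^u$ in $N$, and take $T^v\le(T^u)_v$ for each leaf $v$ of $C_u$.
Then $T^*\le T$ and $T^*_u\le T^u$, so $T^*$ is $N$-generic.

Write $l(t)$ for the last entry of $t$, with $l(\emptyset)=0$.

1) Given $T$, walk through a creature in $T$ with levels $E\in\E_0$. At each
splitting node $t$ choose a successor $t^\frown j$ such that $A$ meets
$[l(t),j)$. If $u$ is the leaf reached, then $T_u$ forces $E\subseteq f[A]$.

2) We adapt the near coherence argument of [BlS2]. Let $T$ be layered, with
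splitting nodes $t_0,t_1,\dots$, where $t_0$ is the shortest. For a splitting
node $t$ and $t^\frown j\in T$ put $z(t,j)=[j,l(t')]$, where $t'$ is the first
splitting node with $t'\supseteq t^\frown j$.

Partition $\omega$ into finite intervals $J_m$ so that, for each $r\le m$, the
interval $J_m$ contains some $z(t_r,j)$ with
$A\cap[l(t_r),j)\ne\emptyset$. Choose $B\in{\cal W}$ that misses infinitely many
$J_m$ and has $\min B\ge l(t_0)$. At each splitting node $t$ keep only those $j$
for which $z(t,j)$ misses $B$ and $[l(t),j)$ meets $A$. This gives a condition
$T'\le T$.

Let $x$ be a branch of $T'$, let $i\in B$, and put $e=f(i)$. Then $x\rest e$ is
a splitting node, since otherwise $i$ would lie below $l(t_0)$ or in one of the
retained intervals $z(t,j)$. Hence $A$ meets $[l(x\rest e),x(e))$, and
$e\in f[A]$. $\QED$

\medskip
We turn to preservation. Let $\U$ be a strongly $n$-linking P-point. Let $\M$ be
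the weak$^*$ compact space of probability measures on $2^\omega$, and from now
on put $a_i(y)=y(i)$. By passing to joint laws, it suffices to test strong
linking on these events and the measures in $\M$.

Fix a rational $\eps>0$ and a rational-valued $\varphi:2^\omega\to[0,1]$ that
depends on finitely many coordinates. A finite set $F$ is {\em $\lambda$-good},
for $\lambda\in\M$, if
\begin{equation}\label{good}
\int a_q\varphi^\ell\,d\lambda\ >\ \int\varphi^{|q|+\ell}\,d\lambda-3\eps|q|
\qquad(\emptyset\ne q\subseteq F,\ \ |q|+\ell\le n).
\end{equation}
This is an open condition on $\lambda$, and it passes to subsets of $F$. Put
$$W_F=\{a_q\varphi^\ell:q\subseteq F,\ |q|+\ell\le n\}.$$
Call $\lambda$ {\em regular} if for every finite $F$ there is $B\in\U$ such that
\begin{equation}\label{reg}
\int w(a_i-\varphi)\,d\lambda\ \ge\ -\eps\qquad(w\in W_F,\ i\in B).
\end{equation}

\begin{lemma}\label{reduce}
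Suppose that $\U$ generates an ultrafilter in a forcing extension. Suppose also
that there, for all $\eps$, $\varphi$ and all regular $\lambda$, some $A\in\U$
has all its finite subsets $\lambda$-good. Then the generated ultrafilter is
strongly $n$-linking.
\end{lemma}
\Proof
Given $\lambda$ and $\eps$, let $h$ be the weak limit of the $a_i$, and choose
$\varphi$ with $\int|h-\varphi|\,d\lambda<\eps$. Then $\lambda$ is regular. For
the resulting $A$ and $q\in[A]^{\le n}$ we have
$\int a_q\ge\int\varphi^{|q|}-3n\eps\ge\int h^{|q|}-4n\eps$. $\QED$

\medskip
The following computation will be needed twice. It applies to any probability
space with a map into $2^\omega$, on which we regard $a_i$ and $\varphi$ as
defined.

\begin{lemma}\label{compute}
Suppose that $F$ is good and $\int w(\psi-\varphi)\ge-\eps$ for all $w\in W_F$.
If $q\subseteq F$, $r\ge1$ and $|q|+r+\ell\le n$, then
$$\int a_q\varphi^\ell\psi^r-\eps\ >\ \int\varphi^{|q|+r+\ell}-3\eps(|q|+r).$$
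\end{lemma}
\Proof
Since $a_q\varphi^{\ell+r-1}\in W_F$, (\ref{tangent}) gives
$\int a_q\varphi^\ell\psi^r\ge\int a_q\varphi^{\ell+r}-r\eps$. Now use
(\ref{good}) if $q\ne\emptyset$, and note that $r+1<3r$. $\QED$

\medskip
Let $\dot\lambda$ be a name for an element of $\M$ in some forcing notion. A
condition {\em certifies} $F$ if it forces that $F$ is $\dot\lambda$-good. A
ground model measure $\lambda$ is a {\em possible value} below $p$ if, for each
basic open $O\ni\lambda$, some extension of $p$ forces $\dot\lambda\in O$.
Possible values exist by compactness. They belong to every closed set, coded in
the ground model, that $p$ forces to contain $\dot\lambda$. If $\lambda$ is a
possible value below $p$ and $F$ is $\lambda$-good, then some extension of $p$
certifies $F$.

Suppose that $p$ certifies $F$ and forces that $\dot\lambda$ is regular. Extend
$p$ to decide a set $B$ in (\ref{reg}) and a positive rational lower bound for
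the differences in (\ref{good}). We obtain a closed $K\subseteq\M$ and a
condition forcing $\dot\lambda\in K$, such that every $\lambda\in K$ satisfies
(\ref{good}) and (\ref{reg}), the latter with the same $B$. We say that this
condition {\em settles} $F$.

\begin{lemma}\label{extend}
If $p$ certifies $F$ and forces that $\dot\lambda$ is regular, then there is
$B\in\U$ such that for every finite $F'\subseteq B$ some extension of $p$
certifies $F\cup F'$.
\end{lemma}
\Proof
We may assume that $p$ settles $F$. Let $\lambda$ be a possible value below $p$,
and let $h$ be the weak limit of the $a_i$ in $L^2(\lambda)$. Then $F$ is
$\lambda$-good and $\int w(h-\varphi)\,d\lambda\ge-\eps$ for $w\in W_F$. Choose
$B\in\U$, disjoint from $F$, satisfying (\ref{weighted}) for all $w\in W_F$. By
Lemma \ref{compute} with $\psi=h$, the set $F\cup F'$ is $\lambda$-good for every
finite $F'\subseteq B$. $\QED$

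\medskip
Now let $\dot\lambda$ be a $\Q$-name, and let $C\subseteq T$ be a creature with
levels $E$. A {\em labelling of $C$ in $T$} assigns to each leaf $u$ a possible
value $\lambda_u$ below $T_u$, and to each splitting node $t$ a non-principal
ultrafilter $D_t$ on $\{j:t^\frown j\in C\}$.

Starting from the leaves, we define a probability measure $\lambda_t$ on
$2^\omega\times[0,1]^{\{e\in E:\,e\ge|t|\}}$ for every $t\in C$. The new
coordinate functions are called $h_e$. If $t$ has one immediate successor, it
receives the measure of that successor. If $|t|=e\in E$, let $\lambda'$ be the
weak$^*$ limit of $\lambda_{t^\frown j}$ along $D_t$, and let $h$ be the weak
limit of the $a_i$ along $\U$ in $L^2(\lambda')$. Then $\lambda_t$ is the image
of $\lambda'$ under $z\mapsto(z,h(z))$, the added coordinate being $h_e$. Thus
$h_e$ is the weak limit of the $a_i$ in $L^2(\lambda_t)$.

Given $E'\subseteq E$, call $(t,F)$ {\em safe} if
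\begin{equation}\label{safe}
\int a_q\varphi^\ell h_{e_1}\cdots h_{e_r}\,d\lambda_t\ >\
\int\varphi^{|q|+r+\ell}\,d\lambda_t-3\eps(|q|+r)
\end{equation}
whenever $q\subseteq F$, the $e_j$ are elements of $E'$ not less than $|t|$,
$|q|+r\ge1$ and $|q|+r+\ell\le n$. At a leaf this says that $F$ is
$\lambda_t$-good. If $(t,F)$ is safe and $t$ is not a leaf, then:
\begin{enumerate}
\item[(a)] if $|t|\notin E'$, some $(t^\frown j,F)$ is safe;
\item[(b)] if $|t|\in E'$, there is $B\in\U$ such that for every finite
$F'\subseteq B$, the pair $(t^\frown j,F\cup F')$ is safe for $D_t$-almost all
$j$.
\end{enumerate}
Statement (a) holds because (\ref{safe}) is a finite list of strict inequalities
between integrals of continuous functions. For (b), apply (\ref{weighted}) to
$\lambda_t$, with the weights $a_q\varphi^\ell h_{e_1}\cdots h_{e_r}$ in which
all $e_j>|t|$, and with an error smaller than every difference in (\ref{safe}).
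We get $B\in\U$, disjoint from $F$, such that a factor $h_{|t|}^{|q'|}$ in
(\ref{safe}) may be replaced by $a_{q'}$ for any $q'\subseteq B$. For a fixed
$F'$, the finitely many resulting inequalities pass to almost all
$\lambda_{t^\frown j}$.

\begin{lemma}\label{fusion}
Suppose that $T^0\in\Q$ has the following property.
\begin{enumerate}
\item[$(*)$] If $T\le T^0$ certifies $F$ and $k\in\omega$, then there are a
labelled creature in $T$ and a subset $E'\in\E_k$ of its levels for which
$(\emptyset,F)$ is safe.
\end{enumerate}
Then there are $A\in\U$ and $T^*\le T^0$ such that $T^*$ certifies every finite
subset of $A$.
\end{lemma}
\Proof
Consider the game in which, at stages $s=1,2,\dots$, player I names a member of
$\U$ and player II names a finite subset of it. Player II wins if the union of
her moves is in $\U$. As $\U$ is a P-point, I has no winning strategy (Galvin and
Shelah, see [BJ, \S4.4]). We describe a strategy for I. Throughout, $F$ is the
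union of the moves made so far by II.

Player I keeps a list of nodes $t_0,t_1,\dots$. Each $t_m$ lies in a labelled
creature with a distinguished set $E'$, and $|t_m|\in E'$. The pair $(t_m,F)$ is
safe when $t_m$ is listed, and at that moment $t_m$ receives a set $B_m$ from
(b).

To {\em open}, at stage $s$, a condition $T\le T^0$ that certifies $F$ means the
following. Apply $(*)$ with $k=s$, move from $\emptyset$ by (a) to a node of
length $\min E'$, and list that node as $t_s$. At stage $0$, before the play,
$F=\emptyset$ and I opens $T^0$.

Fix a function $\pi$, with $\pi(s)<s$ for $s\ge1$, that takes every value
infinitely often. At stage $s$, I plays $\bigcap_{m<s}B_m$. After the reply, let
$t=t_{\pi(s)}$. All moves of II since $t$ was listed lie in $B_{\pi(s)}$. So I
can choose $j$, not used before at $t$, such that $(t^\frown j,F)$ is safe. From
$t^\frown j$ he continues by (a) until he reaches a node with length in $E'$ or
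a leaf. In the first case he lists that node as $t_s$. In the second case $F$ is
$\lambda_u$-good, where $u$ is the leaf. If the creature was labelled in $T$, he
chooses $T^u\le T_u$ certifying $F$ and opens $T^u$.

Take a play that follows this strategy and in which the union $A$ of II's moves
is in $\U$. Let $T^*$ be the tree of initial segments of listed nodes. Each
listed node has infinitely many immediate successors in $T^*$. So if $T^u$ was
opened at stage $s$, then $T^*_u$ contains a creature with levels in $\E_s$.
Also $T^*_u\subseteq T^u$, because everything chosen above $u$ lies in $T^u$.
Likewise $T^*\subseteq T^0$.

Creatures have finite height, so every infinite branch of $T^*$ passes through
infinitely many of these leaves $u$, and they come from distinct stages. It
follows that $T^*\in\Q$. It also follows that every $T'\le T^*$ contains such
leaves from arbitrarily late stages. For such a leaf, $T'_u\le T^u$ certifies the
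value of $F$ at that stage. Hence $T^*$ certifies every finite subset of $A$.
$\QED$

\begin{lemma}\label{succ}
$\Q$ forces that $\U$ generates a strongly $n$-linking P-point.
\end{lemma}
\Proof
We first show that $\U$ generates an ultrafilter. Let $\dot X$ be a name for a
subset of $\omega$, and let $\dot\lambda$ name the point mass at its
characteristic function. Use the preceding definitions with $n=1$, $\varphi=1$
and $\eps=1/4$. Then a good set is just a finite subset of $\dot X$. In a labelled
creature all $\lambda_t$ are point masses with coordinates $0$ or $1$. If $T$
certifies $F$, then $(\emptyset,F)$ is safe exactly when $h_e=1$ under
$\lambda_\emptyset$ for all $e\in E'$.

Suppose that $(*)$ fails for a given condition. Then it has an extension $T^0$,
and there is $k$, such that no labelled creature in $T^0$ has
$\{e:h_e=1\}\in\E_k$. A labelled creature in an extension of $T^0$ is also one in
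$T^0$. If its levels form a member of $\E_{m+1}$ with $m\ge k$, then
$\{e:h_e=0\}\in\E_m$ by (i). Passing to the complement of $\dot X$ replaces
$h_e$ by $1-h_e$, so $T^0$ satisfies $(*)$ for that complement.

In either case Lemma \ref{fusion} gives an extension that forces some $A\in\U$ to
be contained in $\dot X$ or disjoint from it. So $\U$ generates an ultrafilter.
This is a P-point because, by properness, every countable subset of $\U$ is
covered by a countable subset from the ground model.

Now take the given $n$ and any $\eps$ and $\varphi$, and let $T^0$ force that
$\dot\lambda$ is regular. By Lemmas \ref{reduce} and \ref{fusion} it is enough to
verify $(*)$. Let $T\le T^0$ certify $F$, and let $k$ be given. We may assume
that $T$ settles $F$, with closed set $K$, and that $k\ge n$ and $k\ge1/\eps$.
Label a creature in $T$ with levels $E\in\E_{k+|W_F|}$.

All the $\lambda_t$ have first marginal in $K$. So $F$ is good for
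$\lambda_\emptyset$. If $|t|=e\in E$, then (\ref{reg}) gives
$\int w(h_e-\varphi)\,d\lambda_t\ge-\eps$ for $w\in W_F$. These inequalities pass
to limits, so they hold for $\lambda_\emptyset$ and all $e\in E$.

Apply (ii) successively to the normalizations of the nonzero measures
$w\,d\lambda_\emptyset$, $w\in W_F$. We obtain $E'\subseteq E$ in $\E_k$ and, for
each $w\in W_F$, a convex combination $\psi_w$ of the $h_e$ such that
$$\int w\,h_{e_1}\cdots h_{e_r}\,d\lambda_\emptyset\ \ge\
\int w\,\psi_w^r\,d\lambda_\emptyset-\eps
\qquad(1\le r\le n,\ \ e_1,\dots,e_r\in E').$$
Each $\psi_w$ satisfies the hypothesis of Lemma \ref{compute}. That lemma gives
(\ref{safe}) at $t=\emptyset$ for $r\ge1$. For $r=0$ it is the goodness of $F$.
$\QED$

\medskip
Let $\langle\PP_\alpha:\alpha\le\omega_2\rangle$ be a countable support iteration
of proper forcings, and write $\V_\alpha=\V[G_\alpha]$. We use the following
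published facts; see [A], [BJ] and [BlS1].
\begin{enumerate}
\item[(I1)] Each $\PP_\alpha$ is proper. At a limit stage of uncountable
cofinality no new reals appear.
\item[(I2)] If $\gamma$ is a limit and a P-point of $\V$ generates an ultrafilter
in each $\V_\alpha$, $\alpha<\gamma$, then it generates a P-point in $\V_\gamma$.
\item[(I3)] Let $N$ be a countable elementary submodel containing the iteration
and $\alpha<\beta$. Suppose that $p^*\in\PP_\alpha$ is $N$-generic and forces
that $\dot p\in N\cap\PP_\beta$ and $\dot p\rest\alpha\in G_\alpha$. Then some
$N$-generic $p^{**}\in\PP_\beta$ with $p^{**}\rest\alpha=p^*$ forces
$\dot p\in G_\beta$.
\item[(I4)] Suppose that CH holds in $\V$ and each iterand has size at most the
continuum of its model. Then for every set ${\cal X}$ of reals in
$\V_{\omega_2}$ there is $\alpha<\omega_2$ with
${\cal X}\cap\V_\alpha\in\V_\alpha$.
\end{enumerate}
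The proof of the next lemma follows the pattern of Blass and Shelah's proof of
(I2).

\begin{lemma}\label{limit}
Let $\gamma$ be a limit. If $\U$ generates a strongly $n$-linking P-point in
$\V_\alpha$ for every $\alpha<\gamma$, then it does so in $\V_\gamma$.
\end{lemma}
\Proof
By (I2) we need only check the hypothesis of Lemma \ref{reduce}. If
${\rm cf}(\gamma)>\omega$, a regular $\lambda$ lies in some earlier $\V_\alpha$.
There we apply Lemma \ref{extend} to the trivial forcing and $F=\emptyset$.

So let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\gamma$, and let
$p_0\in\PP_\gamma$ force that $\dot\lambda$ is regular. In $\V_\alpha$ put
$\PP_\gamma/G_\alpha=\{p\in\PP_\gamma:p\rest\alpha\in G_\alpha\}$. For $p$ in this
quotient, let ${\cal C}_\alpha(p)$ be the family of finite sets certified by some
extension of $p$ in the quotient. It does not matter here whether certification
refers to $\PP_\gamma$ or to the quotient. Lemma \ref{extend}, applied in
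$\V_\alpha$, says that if $p\le p_0$ is in the quotient and certifies $F$, then
\begin{equation}\label{flex}
\exists B\in\U\ \ \forall F'\in[B]^{<\omega}\quad F\cup F'\in{\cal C}_\alpha(p).
\end{equation}

Let $N$ be a countable elementary submodel containing all these objects. Choose
$A\in\U$ almost contained in every member of $\U\cap N$. By (\ref{flex}) for
$\alpha=0$ and $F=\emptyset$, we may assume that
$[A]^{<\omega}\subseteq{\cal C}_0(p_0)$.

We construct $N$-generic conditions $p^*_k\in\PP_{\alpha_k}$, with
$p^*_{k+1}\rest\alpha_k=p^*_k$, and names $\dot p_k$ such that $p^*_k$ forces
$$\dot p_k\in N\cap\PP_\gamma/G_{\alpha_k},\qquad
\dot p_k\hbox{ certifies }A\cap k,\qquad
[A]^{<\omega}\subseteq{\cal C}_{\alpha_k}(\dot p_k).$$
The $\dot p_k$ will be forced to decrease, starting from $p_0$.

Work in $\V_{\alpha_k}$ with $p^*_k\in G_{\alpha_k}$. For each
$F\in{\cal C}_{\alpha_k}(p_k)$ choose $p^F\le p_k$ in $\PP_\gamma/G_{\alpha_k}$
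certifying $F$. By extending $p^F\rest\alpha_{k+1}$, arrange that it decides a
witness $B^F\in\U$ to (\ref{flex}) for $p^F$ and $\alpha_{k+1}$.

There is $B\in\U$ such that, for infinitely many $j$,
\begin{equation}\label{gap}
B\setminus j\subseteq B^F\quad\hbox{for all }F\subseteq j
\hbox{ in }{\cal C}_{\alpha_k}(p_k).
\end{equation}
To see this, take $B'\in\U$ almost contained in every $B^F$. Choose
$j_0<j_1<\cdots$ with $B'\setminus j_{m+1}\subseteq B^F$ for all relevant
$F\subseteq j_m$. Then shrink $B'$ to a member of $\U$ that misses the intervals
$[j_m,j_{m+1})$ for all $m$ of one parity.

All these choices can be made in $N[G_{\alpha_k}]$. By genericity, $B$ and the
$p^F$ then belong to $N$, so $A\setminus B$ is finite. Choose $j>k$ satisfying
(\ref{gap}) and $A\setminus j\subseteq B$. Put $F=A\cap j$ and $p_{k+1}=p^F$.
Since $A\subseteq F\cup B^F$, applying (I3) to $\dot p_{k+1}\rest\alpha_{k+1}$
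gives the required $p^*_{k+1}$.

The condition $\bigcup_kp^*_k$ forces $\dot p_k\rest\alpha_m\in G_{\alpha_m}$ for
all $m\ge k$, and hence $\dot p_k\in G_\gamma$ for all $k$. So it forces that
$p_0\in G_\gamma$ and that every finite subset of $A$ is $\dot\lambda$-good.
$\QED$

\medskip
It remains to assemble the model for Theorem \ref{main}. Let $\V$ satisfy CH and
let $\U\in\V$ be selective. Iterate $\Q$, as defined in each intermediate model,
$\omega_2$ times with countable support. By Theorem \ref{sel} and Lemmas
\ref{succ} and \ref{limit}, $\U$ generates in $\V_{\omega_2}$ a P-point that is
strongly $n$-linking for every $n$.

Let ${\cal W}$ be any ultrafilter in $\V_{\omega_2}$. By (I4), choose $\alpha$
with ${\cal W}\cap\V_\alpha\in\V_\alpha$. This set is an ultrafilter in
$\V_\alpha$. Let $f$ be the function added at stage $\alpha$, and consider the
events $c_{f(i)}$, which all have measure at least $1/2$.

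Let $D\in{\cal W}$. Since $\U$ generates an ultrafilter, some $A\in\U$ is
contained in $f^{-1}[f[D]]$ or disjoint from it. By Lemma \ref{kill}(2) there is
$B\in{\cal W}$ with $f[B]\subseteq f[A]$. As $B$ meets $D$, the second
alternative is impossible. So $f[A]\subseteq f[D]$, and by Lemma \ref{kill}(1)
the set $f[D]$ contains a member of $\E_0$. Thus finitely many of the events
$c_{f(i)}$, $i\in D$, have empty intersection. Hence ${\cal W}$ is not
measure-centering. $\QED$

\medskip
Changing the families $\E_k$ gives a second separation, between pairs and
triples.

\begin{theorem}
It is consistent with ZFC that there is a measure-linking P-point, while no
ultrafilter is measure-$3$-linking.
\end{theorem}
\Proof
Let $\Sigma$ now be the set of nonempty finite subsets of $\omega$, regarded as
nonzero vectors over the two-element field. Put
$$c_v=\Big\{x\in2^\omega:\sum_{j\in v}x(j)\hbox{ is odd}\Big\}.$$
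These events have measure $1/2$, and $c_u\cap c_v\cap c_{u+v}=\emptyset$. Let
$\E_0$ consist of the finite sets that contain a triple $\{u,v,u+v\}$. Define
$\E_{k+1}$ as before, but require (\ref{corr}) only for $r\le2$.

The argument after Lemma \ref{large} treats each $n$ separately, and for a given
$n$ it uses (\ref{corr}) only with $r\le n$. So, with $n=2$, it proves the theorem
once we know that every cofinite subset of $\Sigma$ contains a member of each
$\E_k$. Call the set of nonzero vectors of a $d$-dimensional subspace a
{\em $d$-space}. It suffices to find, for each $k$, a number $d$ such that every
$d$-space is in $\E_k$. For $k=0$ take $d=2$.

We use the theorem of Graham, Leeb and Rothschild [GLR]: given $m$, $d$ and a
finite number of colours, every colouring of the $m$-spaces in a space of
sufficiently large dimension is constant on those lying in some $d$-space.
Suppose that $d$ works for $k$. Put $\delta=1/(2k+2)$, and increase $d$ so that
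$1/(d-1)<\delta$. Property (i) for spaces of large dimension is the case $m=1$.

For (ii), order $\Sigma$ by putting $u<v$ if $\max(u+v)\in v$. The {\em type} of
a pair $\{u,v\}$ is its position in the ordered triple $\{u,v,u+v\}$, so there
are three types. Apply [GLR] with $m=1$ and $m=2$. In a space of sufficiently
large dimension, depending only on $d$ and $\delta$, we find a $d$-space $E'$ on
which each of $\int h_v$ and $\int h_v^2$ varies by at most $\delta$, and on
which $\int h_uh_v$ varies by at most $\delta$ within each type.

Choose a basis $b_1,\dots,b_d$ of $E'$ with $\max b_1<\dots<\max b_d$ and
$\max b_i\notin b_j$ for $i\ne j$. Consider the sets
$$\{b_j:j<d\},\qquad\{b_1+\dots+b_j:j<d\},\qquad\{b_j+b_d:j<d\}.$$
Their pairs occupy the positions $(1,2)$, $(1,3)$ and $(2,3)$ respectively. Let
$\rho$ be the minimum of $\int h_uh_v$ over distinct $u,v\in E'$. Choose the set
whose type is that of a minimizing pair, and let $\psi$ be the average of $h_v$
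over it. Then
$$\int\psi^2\le\rho+\delta+\frac1{d-1}<\rho+\frac1{k+1}.$$
Also $\int\psi\le\int h_v+\delta$ and $\int\psi^2\le\int h_v^2+\delta$ for every
$v\in E'$. So $\psi$ witnesses (\ref{corr}) for $E'$, with $k+1$ in place of $k$
and $r\le2$. $\QED$

\end{document}
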